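\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A complete classification of homothetic Killing vectors in stationary axisymmetric vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the conformal Killing equations locally for every non-flat stationary axisymmetric vacuum (SAV) metric with non-constant area function. Nothing is assumed about the components of the vector, the Petrov type or the rotation. A reflection argument shows that every homothetic Killing vector is affine in the canonical Weyl coordinates, unless the metric belongs to one explicit type D family, which is treated separately. It follows that the self-similar SAV metrics form four families. Two are given in closed form. The other two are obtained by quadratures from solutions of Painlev\'e equations. We also determine the dimension of the homothety algebra in all cases, and we give a necessary and sufficient condition for self-similarity in terms of data on a regular axis.
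\end{abstract}

\maketitle

\section{Introduction}

A vector field $\eta$ is a conformal Killing vector (CKV) of a metric $g$ if $\mathcal L_\eta g=2\Psi g$. It is a homothetic Killing vector (HKV) if $\Psi$ is constant, and a Killing vector (KV) if $\Psi=0$. An HKV with $\Psi\neq0$ is called proper, and a spacetime that has one is self-similar. Since a homothety removes an independent variable from the field equations, self-similarity has long been a source of exact solutions \cite{mci,book}. For a given class of spacetimes one would like to know which members are self-similar, and what their HKVs are.

For stationary axisymmetric vacuum (SAV) spacetimes there are answers under extra hypotheses. Godfrey \cite{god} found the static metrics with homothetic motions. Halford and Kerr \cite{hk} treated algebraically special vacua with diverging rays, and determined those with an HKV and at least two KVs. Additional isometries of SAV metrics were studied by Collinson and Dodd \cite{cd}, and the commutation of a CKV with an axial KV by Mars and Senovilla \cite{ms}. Sherif, Dunsby, Goswami and Maharaj \cite{sdgm} took up the general rotating metric. They restricted the components of the HKV to depend on $t$ and $\rho$ alone, and in one branch they also assumed that a metric function separates.

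A second line of work starts from an invariance ansatz for the Ernst equation and obtains ordinary differential equations. Examples are the homogeneous potentials of Ernst \cite{ernst}, the self-similar disks of Lynden-Bell and Pineault \cite{lbp}, and the reductions to Painlev\'e equations of Cosgrove \cite{cos}, L\'eaut\'e and Marcilhacy \cite{lm}, and Calvert and Woodhouse \cite{cw}. An ansatz of this kind cannot by itself give a classification. A general HKV need not preserve the pair of commuting KVs, and it then does not act on the Ernst equation at all.

In this paper we remove all the restrictions of \cite{sdgm} on the vector. The main step uses the $t$--$\phi$ reflection \cite{car}: an HKV that fails to preserve the pair of KVs produces a continuous isotropy, and this almost never exists. The main results are the list of all self-similar SAV metrics with non-constant area function (Theorem \ref{main}), the determination of the homothety algebra (Theorem \ref{alg}), and a criterion on a regular axis (Proposition \ref{axis}). Many metrics in the list are known, and so is the appearance of Painlev\'e equations. What is new, to our knowledge, is the solution of the problem for arbitrary vectors, rotation and Petrov type, with a proof that the list is exhaustive.

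Section \ref{s2} sets up the field equations and the facts about curvature that we need. Section \ref{s3} solves the conformal Killing equations and then specializes to a regular axis and to $\omega=0$. Section \ref{s4} discusses the results and compares them with \cite{sdgm}.

\section{SAV spacetimes}\label{s2}

An SAV metric is a Ricci-flat metric
\begin{equation}\label{wlp}
g=e^{-2\psi}\left[e^{2\gamma}(d\rho^2+dz^2)+R^2d\phi^2\right]-e^{2\psi}(dt-\omega\,d\phi)^2,
\end{equation}
where $\psi,\gamma,\omega,R$ depend on $\rho$ and $z$. (The constant $k$ of \cite{sdgm} is absorbed in $\gamma$ and $R$.) The area function $R$ is harmonic in the $(\rho,z)$ plane.

If $R$ is constant, the field equations give $\partial(\omega+Re^{-2\psi})\,\partial(\omega-Re^{-2\psi})=0$, where $\partial=\partial_\rho-i\partial_z$. There is then a null KV and $g$ is a pp-wave. For the conformal symmetries of pp-waves we refer to \cite{pp}. \emph{From now on $g$ is not flat and $R$ is not constant.}

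We use canonical coordinates, in which $R=\rho$. With $x=(x^1,x^2)=(t,\phi)$ we write
\begin{equation}\label{met}
g=G_{ij}dx^idx^j+h,\qquad G=\rho H,\qquad \det H=-1,\qquad h=\rho^{-1/2}e^{2\mu}(d\rho^2+dz^2).
\end{equation}
The symmetric matrices of determinant $-1$ form a hyperboloid with the indefinite metric
\begin{equation}
|dH|^2=\langle dH,dH\rangle=\tfrac12\tr(H^{-1}dH)^2=\det dH .
\end{equation}
The vacuum equations \cite{book} take the form
\begin{subequations}
\begin{align}
&(\rho H^{-1}H_{,\rho})_{,\rho}+(\rho H^{-1}H_{,z})_{,z}=0,\label{fe1}\\
&\mu_{,\rho}=\frac\rho4\left(|H_{,\rho}|^2-|H_{,z}|^2\right),\qquad \mu_{,z}=\frac\rho2\langle H_{,\rho},H_{,z}\rangle.\label{fe2}
\end{align}
\end{subequations}
Equation \eqref{fe1} is the Euler--Lagrange equation of $\int\rho(|H_{,\rho}|^2+|H_{,z}|^2)\,d\rho\,dz$, and it implies that \eqref{fe2} is integrable. It is elliptic, so $g$ is real analytic. We write $\bar\nabla$ for the gradient of flat three-space acting on axisymmetric functions, and we put
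\begin{equation}
r=\sqrt{\rho^2+z^2},\qquad w=z/r,\qquad \Delta=1-w^2,\qquad D=\rho\partial_\rho+z\partial_z=r\partial_r .
\end{equation}
In the coordinates $(r,w)$, equations \eqref{fe2} read
\begin{subequations}\label{pol}
\begin{align}
4D\mu&=\Delta|DH|^2-\Delta^2|H_{,w}|^2-2w\Delta\langle DH,H_{,w}\rangle,\\
4\mu_{,w}&=w\left(|DH|^2-\Delta|H_{,w}|^2\right)+2\Delta\langle DH,H_{,w}\rangle .
\end{align}
\end{subequations}

Our statements are local. We work in a small coordinate box about a generic point, and $\phi$ is not identified. We allow shifts and reflections of $z$, and constant linear changes of $x$ of determinant $\pm1$. All of these preserve the form \eqref{met}. Additive constants in $\mu$ are left implicit.

If a constant combination of $\partial_t$ and $\partial_\phi$ is null, we may take it to be $\partial_1$. The field equations then give the van Stockum class \cite{book}:
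\begin{equation}\label{vs}
H=\begin{pmatrix}0&1\\1&\Omega\end{pmatrix},\qquad \bar\nabla^2\Omega=0,\qquad \mu=\text{const}.
\end{equation}

For a point $P=(x_0,\rho_0,z_0)$, the reflection
\begin{equation}
\iota_P:(x,\rho,z)\mapsto(2x_0-x,\rho,z)
\end{equation}
is an isometry fixing $P$. Its differential at $P$ is $-1$ on the plane of the two KVs, and $+1$ on the spacelike plane orthogonal to it.

Suppose that the Weyl tensor is of type N on an open set. Its unique principal null direction is invariant under the reflections and under translations of $x$. It is therefore spanned by a field $\ell=\ell^i(\rho,z)\partial_i$. By the Goldberg--Sachs theorem $\nabla_\ell\ell$ is proportional to $\ell$. But $\nabla_\ell\ell=-\frac12\ell^i\ell^j\operatorname{grad}G_{ij}$ is orthogonal to both KVs, so it vanishes. Differentiating $G(\ell,\ell)=0$ now gives $G(\ell,d\ell)=0$. Thus $\ell^i$ has a constant direction, and $g$ is of the form \eqref{vs}.

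The surfaces $x=\text{const}$ are totally geodesic and orthogonal to $\ell$. For \eqref{vs} their Gauss curvature is $-\frac14e^{-2\mu}\rho^{-3/2}\neq0$. This is a contradiction, because a type N Weyl tensor vanishes when all four arguments are orthogonal to $\ell$. Since $g$ is analytic and not flat, we have the following.

\begin{proposition}\label{noN}
The closed set on which the Weyl tensor is zero or of type N has empty interior.
\end{proposition}

We use two published results on isotropy. First, a non-zero Weyl tensor that is annihilated by a non-zero infinitesimal Lorentz transformation is of type D or N \cite{book}. Second, a type D vacuum metric with continuous local isotropy at every point belongs to Kinnersley's case I or IV \cite{kin,cdf,egm,book}. Near a generic point such a metric is
\begin{equation}\label{exc}
g=(Y^2+l^2)\,q+\frac{dY^2}{F}\mp F\,(dT+2l\mathcal A)^2,\qquad F=\frac{K(Y^2-l^2)-2mY}{Y^2+l^2}.
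\end{equation}
Here $q$ is a two-dimensional metric of constant curvature $K$, Riemannian for the upper sign and Lorentzian for the lower. The form $d\mathcal A$ is its area form, and $m,l$ are constants. These are the A- and B-metrics with a NUT parameter. When not flat they have exactly four independent KVs, and the simple eigenvalue $W$ of their self-dual Weyl operator is a non-zero constant times $(Y+il)^{-3}$.

We call $g$ \emph{exceptional} if it is locally isometric to a metric \eqref{exc}. A non-zero KV that vanishes at $P$ has a non-zero derivative there, and this derivative annihilates the Weyl tensor at $P$. Combining the two quoted results with Proposition \ref{noN}, we obtain

\begin{proposition}\label{iso}
Suppose that at each point of some open set a non-zero local KV vanishes. Then $g$ is exceptional.
\end{proposition}

\section{The conformal Killing equations and their general solution}\label{s3}

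Let $\eta$ be any CKV. Then $0=\mathcal L_\eta\mathrm{Ric}=-2\nabla\nabla\Psi-(\Box\Psi)g$. Taking the trace gives $\Box\Psi=0$, so $\nabla\Psi$ is parallel and $C_{abcd}\nabla^d\Psi=0$. If $\nabla\Psi\neq0$, the Weyl tensor is zero or of type N everywhere; this argument is classical \cite{cf}. By Proposition \ref{noN}, $\Psi$ is constant.

Write $\eta=\xi+X^i\partial_i$, with $\xi=\xi^I\partial_I$ and $I\in\{\rho,z\}$. All four components may depend on all four coordinates. The conformal Killing equations are
\begin{subequations}
\begin{align}
\mathcal L_\xi h&=2\Psi h\quad\text{for each fixed }x,\label{k1}\\
G_{ij}\partial_IX^j+h_{IJ}\partial_i\xi^J&=0,\label{k2}\\
\xi(G_{ij})+G_{ik}\partial_jX^k+G_{jk}\partial_iX^k&=2\Psi G_{ij}.\label{k3}
\end{align}
\end{subequations}
We separate two cases, according to whether $\xi$ depends on $x$.

\subsection{The case $\partial_i\xi\neq0$}

Let $P$ be any point of the open set on which $\partial_i\xi\neq0$ for some $i$. The fields $\eta$ and $(\iota_P)_*\eta$ are HKVs with the same constant $\Psi$. Hence
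\begin{equation}
Z=\tfrac12\left(\eta-(\iota_P)_*\eta\right)-X^i(P)\,\partial_i
\end{equation}
is a KV near $P$. Suppressing the arguments $\rho$ and $z$, its components are
\begin{equation}
Z^I=\tfrac12\left[\xi^I(x)-\xi^I(2x_0-x)\right],\qquad Z^i=\tfrac12\left[X^i(x)+X^i(2x_0-x)\right]-X^i(P).
\end{equation}
Thus $Z(P)=0$, while $\partial_iZ^I(P)=\partial_i\xi^I(P)$ shows that $Z$ is not the zero field. By Proposition \ref{iso}, $g$ is exceptional.

We next find the proper HKVs of \eqref{exc}. Any HKV satisfies $\eta(W)=-2\Psi W$, that is,
\begin{equation}
3\eta(Y)=2\Psi(Y+il).
\end{equation}
If $\Psi\ne0$, the imaginary part gives $l=0$. Applying $\eta$ to $g^{-1}(dY,dY)=F$ then gives $YF_{,Y}=-F$, so $K=0$. Conversely, let $l=K=0$ and let $v^1,v^2$ be Cartesian coordinates for $q$. Then
\begin{equation}\label{eta0}
\eta_0=2Y\partial_Y+4T\partial_T+v^1\partial_{v^1}+v^2\partial_{v^2}
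\end{equation}
is an HKV with $\Psi=3$. These are the two Kasner-type metrics with exponents $(\frac23,\frac23,-\frac13)$.

Such a metric can be brought to the form \eqref{met} in several ways. We claim that, for a suitable origin of $v$, $\eta_0$ always normalizes $\mathfrak a=\operatorname{span}(\partial_t,\partial_\phi)$. The Killing algebra is spanned by $\partial_T,\partial_{v^1},\partial_{v^2}$ and the rotation or boost $L$ of $q$.

Suppose that some element of $\mathfrak a$ has an $L$ component. After a rescaling and a shift of the origin it is $L+\text{const}\,\partial_T$. Its centralizer is $\operatorname{span}(L,\partial_T)$, which therefore equals $\mathfrak a$ and is normalized by $\eta_0$.

Otherwise $\mathfrak a$ consists of the translations annihilated by a constant covector $n_TdT+n_adv^a$. The planes orthogonal to its orbits are spanned by $\partial_Y$ and $\mp n_TF^{-1}\partial_T+Y^{-2}q^{ab}n_b\partial_{v^a}$. These planes are integrable by \eqref{met}, and $F=-2m/Y$. This forces $n_T=0$ or $n_1=n_2=0$, and again $\eta_0$ normalizes $\mathfrak a$.

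A field that normalizes $\mathfrak a$ has $\partial_i\xi=0$. We have proved

\begin{proposition}\label{refl}
If $g$ is not exceptional, every CKV is an HKV with $\partial_i\xi=0$. An exceptional metric has a proper HKV if and only if $l=K=0$. In that case it has one with $\partial_i\xi=0$, for every presentation of the metric in the form \eqref{met}.
\end{proposition}

\subsection{The case $\partial_i\xi=0$}

By \eqref{k2}, $X^i$ depends on $x$ alone. Differentiate \eqref{k3} with respect to $x^n$. The result says that $G_{ik}\partial_j\partial_nX^k$ is skew in $i,j$. It is also symmetric in $j,n$, so it vanishes. Hence $X=Ax+\text{const}$ for a constant matrix $A$, and
\begin{equation}\label{GA}
\xi(G)+GA+A^TG=2\Psi G .
\end{equation}
Contracting with $G^{-1}$ and using $\det G=-\rho^2$ gives $\xi^\rho=a\rho$, where $a=2\Psi-\tr A$. The trace-free part of \eqref{k1} is the Cauchy--Riemann system, so $\xi^z=az+b$.

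Define a trace-free matrix $B$ by $A=(\Psi-\frac a2)\mathbf 1-\frac12B$. Modulo $\mathfrak a$ we then have
\begin{equation}\label{eta}
\eta=\xi+\left[\left(\Psi-\frac a2\right)x^i-\frac12B^i{}_jx^j\right]\partial_i,\qquad \xi=aD+b\,\partial_z .
\end{equation}
The remaining conditions are \eqref{GA} and the trace of \eqref{k1}. They become
\begin{subequations}
\begin{align}
\xi(H)&=\tfrac12(HB+B^TH),\label{inv}\\
\Psi&=\tfrac34a+\xi(\mu).\label{psi}
\end{align}
\end{subequations}

Equation \eqref{psi} puts no further condition on the metric. Indeed, if \eqref{inv} holds, the flow of $\xi$ changes $H$ by constant unimodular congruences, and these preserve $\langle\cdot,\cdot\rangle$. Also, the expression \eqref{fe2} for the one-form $d\mu$ keeps its form under translations of $z$ and dilations of $(\rho,z)$. So $\mathcal L_\xi d\mu=0$, and $\xi(\mu)$ is constant.

\begin{proposition}\label{lin}
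Modulo $\mathfrak a$, the HKVs with $\partial_i\xi=0$ are exactly the fields \eqref{eta}, where the constants $a,b$ and the constant trace-free matrix $B$ satisfy \eqref{inv}. The conformal factor is given by \eqref{psi}.
\end{proposition}

If $\xi=0$, then $\Psi=0$. If $\xi\neq0$, we rescale $\eta$ and shift $z$ so that $\xi=\partial_z$ or $\xi=D$. We now solve \eqref{inv} together with the field equations for these two choices.

\subsubsection{$B=0$}

Here $H$ depends only on $\rho$ or only on $w$. Equation \eqref{fe1} says that $\rho H^{-1}H_{,\rho}$, respectively $\Delta H^{-1}H_{,w}$, is a constant trace-free matrix $C$. Put $c=\frac12\tr C^2$. Using \eqref{fe2} and \eqref{pol}, we find
\begin{subequations}
\begin{align}
\xi=\partial_z:&\quad H=H_0\,\rho^{C},& \mu&=\frac c4\ln\rho,& \Psi&=0,\label{lewis}\\
\xi=D:&\quad H=H_0\left(\frac{r+z}\rho\right)^{C},& \mu&=\frac c4\ln\frac\rho{r^2},& \Psi&=\frac{3-c}4 .\label{cone}
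\end{align}
\end{subequations}
The constant matrices $H_0$ and $H_0C$ are symmetric, and $\det H_0=-1$. The metrics \eqref{lewis} form the Lewis class \cite{book}. They also satisfy \eqref{inv} with $\xi=D$ and $B=C$, and that HKV has $\Psi=(3+c)/4$.

\subsubsection{$\mathfrak a$ contains a null KV}

For the metrics \eqref{vs}, equation \eqref{inv} reduces to $B^2{}_1=0$ and
\begin{equation}\label{om}
\xi(\Omega)=k\Omega+B^1{}_2,\qquad k=-B^1{}_1 .
\end{equation}
A change $x^1\mapsto x^1+\text{const}\,x^2$ adds a constant to $\Omega$. If $k\neq0$, we use it to remove $B^1{}_2$. The harmonic solutions are then
\begin{subequations}
\begin{align}
\xi=\partial_z:&\quad \Omega=e^{kz}\mathcal Z_0(|k|\rho)\quad\text{or}\quad \Omega=c_1z+c_2\ln\rho,&\Psi&=0,\label{vs1}\\
\xi=D:&\quad \Omega=r^k\mathcal P_k(w)\quad\text{or}\quad\Omega=c_1\ln(r+z)+c_2\ln(r-z),&\Psi&=\tfrac34 .\label{vs2}
\end{align}
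\end{subequations}
In each line the first alternative has $k\neq0$ and the second has $k=0$. The function $\mathcal Z_0$ is any solution of Bessel's equation of order zero, and $\mathcal P_k$ is any solution of Legendre's equation of degree $k$.

\subsubsection{$B\neq0$ and $\mathfrak a$ contains no null KV}

Put $\kappa=-\det B$, so that $B^2=\kappa\mathbf 1$. The following parametrization covers all signs of $\kappa$ at once.

Let $n(\rho,z)$ be a null vector of $H$. Its direction is not constant, and $B$ has at most two eigendirections. So $(Bn,n)$ is a basis near a generic point. Scale $n$ so that $|\det(Bn,n)|=1$, and take this basis as the coordinate basis at the chosen point. Then
\begin{equation}\label{B}
B=\begin{pmatrix}0&1\\ \kappa&0\end{pmatrix}.
\end{equation}
The matrix with columns $Bn,n$ equals $n^2\mathbf 1+n^1B$, where $n^1,n^2$ are the components of $n$. It is unimodular and close to the identity, so it equals $e^{-\vartheta B/2}$ for some function $\vartheta$. Since $H(n,n)=0$ and $\det H=-1$, it follows that
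\begin{equation}\label{H}
H=e^{\vartheta B^T/2}\begin{pmatrix}-2u&\epsilon\\ \epsilon&0\end{pmatrix}e^{\vartheta B/2},\qquad\epsilon=\pm1,
\end{equation}
for some function $u$. Differentiation gives
\begin{equation}\label{dH}
e^{-\vartheta B^T/2}\,dH\,e^{-\vartheta B/2}=\begin{pmatrix}-2&0\\0&0\end{pmatrix}du+\begin{pmatrix}\epsilon\kappa&-u\\-u&\epsilon\end{pmatrix}d\vartheta .
\end{equation}
Hence $(u,\vartheta)$ are local coordinates on the hyperboloid, and \eqref{inv} is equivalent to $\xi(u)=0$, $\xi(\vartheta)=1$.

Let $N=u^2-\kappa$. If $N$ vanished on an open set, the constant vector $(1,\epsilon u)$ would be an eigenvector of $B$ and null for the middle factor of \eqref{H}. It would then be null for $H$, which we have excluded. So $N\ne0$ near a generic point. Define $\chi$ by
\begin{equation}\label{chi}
\vartheta=\chi-\epsilon\int\frac{du}N .
\end{equation}
Taking the determinant of \eqref{dH}, we get
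\begin{equation}
|dH|^2=-2\epsilon\,du\,d\vartheta-N\,d\vartheta^2=\frac{du^2}N-N\,d\chi^2 .
\end{equation}
In these coordinates the Euler--Lagrange equation \eqref{fe1} becomes
\begin{equation}\label{el}
\bar\nabla\cdot(N\bar\nabla\chi)=0,\qquad \bar\nabla^2u=\frac uN|\bar\nabla u|^2-uN|\bar\nabla\chi|^2 .
\end{equation}

\emph{Translations, $\xi=\partial_z$.} Here $u=u(\rho)$ and $\chi=z+\chi_0(\rho)$. The first equation of \eqref{el} makes $\rho N\chi_0'$ constant. By \eqref{psi} and \eqref{fe2}, $\Psi=\mu_{,z}=-\frac12\rho N\chi_0'$. The field equations are therefore equivalent to
\begin{equation}\label{T}
u''+\frac{u'}\rho=\frac uN\left(u'^2-\frac{4\Psi^2}{\rho^2}\right)-uN,
\end{equation}
together with the quadratures
\begin{equation}\label{Tq}
\chi=z-2\Psi\int\frac{d\rho}{\rho N},\qquad \mu=\Psi z+\int\frac\rho4\left[N+\frac1N\left(u'^2-\frac{4\Psi^2}{\rho^2}\right)\right]d\rho .
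\end{equation}

For $\kappa\neq0$, set $y=(u-\sqrt\kappa)/(u+\sqrt\kappa)$, which has modulus one when $\kappa<0$. Then \eqref{T} becomes the fifth Painlev\'e equation
\begin{equation}
y''=\left(\frac1{2y}+\frac1{y-1}\right)y'^2-\frac{y'}\rho+\frac{\Psi^2}{2\kappa}\frac{(y-1)^2}{\rho^2}\left(y-\frac1y\right)+2\kappa\,\frac{y(y+1)}{y-1}.
\end{equation}
For $\kappa=0$, set $y=\rho u^2$. Then \eqref{T} becomes the third Painlev\'e equation
\begin{equation}
y''=\frac{y'^2}y-\frac{y'}\rho-\frac{2y^2+8\Psi^2}\rho .
\end{equation}

\emph{Dilations, $\xi=D$.} Here $u=u(w)$ and $\chi=\ln r+\chi_0(w)$. Put $p=\Delta N\chi_0'$, where a prime now means $d/dw$. Since $r^2\bar\nabla^2=D^2+D+\partial_w\Delta\partial_w$, equations \eqref{el} become
\begin{equation}\label{Dsys}
p'=-N,\qquad(\Delta u')'=\frac{u\,(\Delta^2u'^2-p^2)}{\Delta N}-uN .
\end{equation}
We have $|DH|^2=-N$, $\Delta\langle DH,H_{,w}\rangle=-p$ and $\Delta^2|H_{,w}|^2=(\Delta^2u'^2-p^2)/N$. So \eqref{psi} and \eqref{pol} give
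\begin{equation}\label{fi}
4\Psi-3=2wp-\Delta N+\frac{p^2-\Delta^2u'^2}N .
\end{equation}
Direct differentiation confirms that the right side is a first integral of \eqref{Dsys}. The remaining functions are
\begin{equation}\label{Dq}
\chi=\ln r+\int\frac{p\,dw}{\Delta N},\qquad\mu=\left(\Psi-\frac34\right)\ln r+\int\frac{(4\Psi-3)w-2p}{4\Delta}\,dw .
\end{equation}

Substituting $u^2=\kappa-p'$ and $p''=-2uu'$ into \eqref{fi} yields
\begin{equation}
\Delta^2p''^2=4(\kappa-p')\left[(wp'-p)^2+p'(4\Psi-3-p')\right].
\end{equation}
With $s=(1+w)/2$ and $\sigma=(p-\kappa w)/2$, so that $\sigma_{,s}=-u^2$, this is
\begin{equation}\label{pvi}
\left[s(s-1)\sigma_{,ss}\right]^2+\sigma_{,s}\left[(2s-1)\sigma_{,s}-2\sigma\right]^2=\sigma_{,s}(\sigma_{,s}+\kappa)(\sigma_{,s}+\kappa+3-4\Psi).
\end{equation}
After multiplication by $\sigma_{,s}$, this is the $\sigma$-form of the sixth Painlev\'e equation \cite{oka} with squared parameters $(0,0,\kappa,\kappa+3-4\Psi)$. The case of two vanishing parameters is the one met by Cosgrove \cite{cos,dsm}. The homothetic constant thus fixes the difference of the other two squared parameters. We define the family by the regular system \eqref{Dsys}, so singular solutions of \eqref{pvi} need no separate discussion.

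The steps above can be reversed. Any solution of \eqref{T} or \eqref{Dsys} with $N\neq0$ defines a vacuum metric through \eqref{B}, \eqref{H}, \eqref{chi} and the quadratures, and this metric satisfies \eqref{inv}. Every pair $(\kappa,\Psi)$ occurs in both families. In the second, \eqref{fi} is just a condition on the initial data, which can be met at $w=0$ by choosing $p$ and $u'$. Together with Propositions \ref{refl} and \ref{lin}, this proves our main result.

\begin{theorem}\label{main}
A non-flat SAV metric with non-constant $R$ admits a proper HKV if and only if it locally belongs to one of the following families, up to a shift of $z$ and a constant linear change of $(t,\phi)$:
\begin{enumerate}
\item the metrics \eqref{cone} with $c\neq3$;
\item the van Stockum metrics \eqref{vs} with $\Omega$ as in \eqref{vs2};
\item the metrics \eqref{H} determined by \eqref{T} and \eqref{Tq}, with $\Psi\ne0$;
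\item the metrics \eqref{H} determined by \eqref{Dsys} and \eqref{Dq}, with $\Psi\neq0$ in \eqref{fi}.
\end{enumerate}
A proper HKV is given by \eqref{eta}, with $\xi=\partial_z$ in the third family and $\xi=D$ in the others.
\end{theorem}

\subsection{The full homothety algebra}

Let $\mathfrak h$ be the Lie algebra of all CKVs. For exceptional metrics it is known from Proposition \ref{refl}, because any two proper HKVs are proportional modulo KVs. Suppose then that $g$ is not exceptional. The map $\eta\mapsto\xi$ is a homomorphism from $\mathfrak h$ to $\operatorname{span}(\partial_z,D)$.

An element of its kernel is a KV of the form $(Ax+\text{const})^i\partial_i$. If $A\neq0$, then $(A(x-x_0))^i\partial_i$ is a non-zero KV that vanishes at any prescribed point, contrary to Proposition \ref{iso}. So the kernel is $\mathfrak a$, and $\dim\mathfrak h\le4$.

Suppose that $\dim\mathfrak h=4$. Let $\eta_1,\eta_2$ project to $\partial_z,D$, with matrices $B_1,B_2$. The commutator $[\eta_1,\eta_2]$ is a KV that projects to $\partial_z$, so it equals $\eta_1$ modulo $\mathfrak a$. Hence $\eta_1$ is a KV, and
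\begin{equation}
[B_1,B_2]=2B_1 .
\end{equation}
If $B_1=0$, the metric is in the Lewis class. Otherwise $2\tr B_1^2=\tr(B_1[B_1,B_2])=0$, and in a suitable basis
\begin{equation}
B_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad B_2=\begin{pmatrix}-1&*\\0&1\end{pmatrix}.
\end{equation}
Equation \eqref{inv} gives $\partial_zH_{11}=0$ and $DH_{11}=-H_{11}$, so $\rho H_{11}$ is constant.

If this constant were non-zero, the only eigendirection of $B_1$ would not be null. Then \eqref{H} would apply with $\kappa=0$, and $u$ would be a non-zero multiple of $1/\rho$. This does not solve \eqref{T} with $\kappa=\Psi=0$. Therefore $H_{11}=0$, and the metric is of the form \eqref{vs}.

By \eqref{om}, $\Omega_{,z}=\pm1$ and $D\Omega-\Omega$ is constant. The first condition and $\bar\nabla^2\Omega=0$ give $\Omega=\pm z+c_2\ln\rho+\text{const}$, and the second gives $c_2=0$. Thus we may take $\Omega=z$. This metric does have the two additional symmetries
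\begin{equation}
\eta_1=\partial_z-\tfrac12x^2\partial_1,\qquad\eta_2=D+\tfrac34x^1\partial_1-\tfrac14x^2\partial_2 .
\end{equation}
We can now state

\begin{theorem}\label{alg}
Let $g$ be a non-flat SAV metric with non-constant $R$. Every CKV of $g$ is an HKV, and the following hold locally.
\begin{enumerate}
\item If $g$ is exceptional with $l=K=0$, then $\mathfrak h$ is spanned by four KVs and \eqref{eta0}. For every other exceptional metric it is spanned by four KVs.
\item If $g$ is not exceptional, then every element of $\mathfrak h$ has the form \eqref{eta} modulo $\mathfrak a$, and $2\le\dim\mathfrak h\le4$. The dimension exceeds two exactly for the metrics \eqref{lewis}, \eqref{cone}, \eqref{vs1}, \eqref{vs2} and those determined by \eqref{T} or \eqref{Dsys}, with $\Psi=0$ now allowed.
\item Among non-exceptional metrics, $\dim\mathfrak h=4$ exactly for the Lewis metrics and for \eqref{vs} with $\Omega=z$. All of these have a proper HKV, except the Lewis metrics with $c=-3$.
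\end{enumerate}
\end{theorem}

The case $c=-3$ is Petrov's homogeneous vacuum solution \cite{book}.

\subsection{A particular case: a regular axis}

We now keep the coordinates $t,\phi$ of \eqref{wlp} fixed, with $R=\rho$. We say that an interval of $\rho=0$ is a regular axis if $\psi$, $\gamma$ and $\omega/\rho^2$ extend to it as smooth functions of $(\rho^2,z)$, with $\gamma=0$ there. Define the axis data
\begin{equation}
f(z)=\lim_{\rho\to0}e^{2\psi},\qquad\varpi(z)=\lim_{\rho\to0}\frac{g_{t\phi}}{g_{\phi\phi}} .
\end{equation}
Then $G_{tt}=-f+O(\rho^2)$, $G_{t\phi}=\rho^2\varpi/f+O(\rho^4)$ and $G_{\phi\phi}=\rho^2/f+O(\rho^4)$.

It is well known that these data determine the metric, and we recall the reason. Let $\mathcal E=e^{2\psi}+i\Phi$ be the Ernst potential, with $d\Phi=\rho^{-1}e^{4\psi}(\omega_{,\rho}dz-\omega_{,z}d\rho)$. It is a smooth solution of the elliptic equation $(\operatorname{Re}\mathcal E)\bar\nabla^2\mathcal E=\bar\nabla\mathcal E\cdot\bar\nabla\mathcal E$ in three dimensions. It is therefore analytic, and $\mathcal E=\sum\mathcal E_n(z)\rho^{2n}$ with $\mathcal E_0=f+2i\int\varpi\,dz$. The equation expresses $4n^2f\mathcal E_n$ through earlier coefficients. Finally, $\omega$ and $\gamma$ follow from $\mathcal E$ by quadrature, since they vanish on the axis.

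Suppose that there is a proper HKV near some point. By Propositions \ref{refl} and \ref{lin} there is one of the form \eqref{eta}. By analyticity \eqref{GA} and \eqref{psi} hold throughout the connected domain, and so up to the axis.

On the axis, \eqref{psi} reads $\Psi=a-\xi(f)/(2f)$. The $t\phi$ component of \eqref{GA} gives $A^t{}_\phi=0$, and the $tt$ component gives $A^t{}_t=2\Psi-a$. Since $\tr A=2\Psi-a$, we get $A^\phi{}_\phi=0$. With $\beta=A^\phi{}_t$, the HKV is
\begin{equation}\label{etaax}
\eta=\xi+(2\Psi-a)\,t\,\partial_t+\beta\,t\,\partial_\phi .
\end{equation}
The $\rho^2$ term of the $t\phi$ component gives an equation for $\varpi$. Altogether,
\begin{equation}\label{axeq}
\xi(f)=2(a-\Psi)f,\qquad\xi(\varpi)=(a-2\Psi)\varpi-\beta .
\end{equation}

Conversely, assume \eqref{axeq}. Let $\varphi_\tau$ be the flow of \eqref{etaax}, and let $z_\tau$ be the induced flow on the axis. The metric $e^{-2\Psi\tau}\varphi_\tau^*g$ is again SAV, in canonical coordinates and with a regular axis. Its data are
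\begin{equation}
e^{2(\Psi-a)\tau}f(z_\tau),\qquad e^{(2\Psi-a)\tau}\varpi(z_\tau)+\beta\int_0^\tau e^{(2\Psi-a)\tau'}d\tau' .
\end{equation}
By \eqref{axeq} these do not depend on $\tau$. The metric therefore equals $g$, and \eqref{etaax} is an HKV. Solving \eqref{axeq} for $\xi=\partial_z$ and $\xi=D$ gives

\begin{proposition}\label{axis}
A non-flat SAV metric with a regular axis has a local proper HKV if and only if, on some interval of the axis and after a shift of $z$, either
\begin{equation}
f=f_0e^{-2\Psi z},\qquad\varpi=\varpi_0+\varpi_1e^{-2\Psi z},
\end{equation}
or
\begin{equation}
f=f_0|z|^{2-2\Psi},\qquad\varpi=\varpi_0+\varpi_1|z|^{1-2\Psi}.
\end{equation}
Here $f_0>0$, $\varpi_0$, $\varpi_1$ and $\Psi\neq0$ are constants, and $|z|^{1-2\Psi}$ is replaced by $\ln|z|$ when $\Psi=\frac12$. The HKV can be taken in the form \eqref{etaax}, so it remains well defined when $\phi$ is periodic.
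\end{proposition}

In particular, suppose that $f$ is not constant and tends to a finite positive limit along a regular half-axis. Then there is no proper HKV, even locally. This covers the Kerr, Zipoy--Voorhees and Manko--Novikov metrics of non-zero mass.

\subsection{A particular case: $\omega=0$}

For a static metric, $H=\operatorname{diag}(-e^V,e^{-V})$ with $V=2\psi-\ln\rho$. The $tt$ component of \eqref{inv} says that $\xi(V)$ is constant. Conversely, if $\xi(V)$ is constant, then \eqref{inv} holds with a diagonal $B$. So the condition is that $\xi(\psi)$ be constant, where $\bar\nabla^2\psi=0$. Evaluating \eqref{psi} with \eqref{fe2} and \eqref{pol}, we recover the static case studied by Godfrey \cite{god}.

\begin{proposition}
A non-flat SAV metric with $R=\rho$ and $\omega=0$ has a proper HKV if and only if, up to a shift of $z$ and an additive constant in $\psi$, one of the following holds with $\Psi\neq0$:
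\begin{subequations}
\begin{align}
\psi&=k_1z+k_2\ln\rho,&\Psi&=k_1(2k_2-1),\\
\psi&=\tfrac12k_1\ln(r+z)+\tfrac12k_2\ln(r-z),&\Psi&=1+k_1k_2-\tfrac12(k_1+k_2).
\end{align}
\end{subequations}
\end{proposition}

\section{Discussion}\label{s4}

We have determined the conformal Killing vectors of all non-flat SAV metrics with non-constant area function. Outside the family \eqref{exc} they are affine in $(t,\phi,\rho,z)$. Whether a given metric is self-similar is thus decided by \eqref{inv} and \eqref{psi}, and \eqref{inv} is linear in the five constants $a$, $b$ and $B$. Theorem \ref{main} lists all the metrics that pass this test. The list is exhaustive, though its families overlap.

The results also locate the ansatz of \cite{sdgm} within the general problem. A radial component that depends on $t$ can occur only for the exceptional metrics, or in the flat and pp-wave cases that we set aside. For any other metric, a vector whose components do not depend on $\phi$ has $\det A=0$, which means
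\begin{equation}
\kappa=(2\Psi-a)^2 .
\end{equation}
In the third and fourth families of Theorem \ref{main} the constants $\kappa$ and $\Psi$ are independent. The ansatz can therefore reach at most a subfamily of codimension one, and no member with $\kappa<0$.

There are further solutions even within that ansatz. Take the third family with $\kappa=4\Psi^2$ and $u>2|\Psi|$, and choose $\partial_t,\partial_\phi$ along the eigenvectors of $B$ with eigenvalues $-2\Psi,2\Psi$. Then $\eta=\partial_z+2\Psi t\,\partial_t$. The component $g_{tt}$ is negative and proportional to $e^{-2\Psi z}$, while $g_{t\phi}$ is a non-zero constant times $\rho u(\rho)$. Hence $\omega$ is not constant, whereas the corresponding case in \cite{sdgm} has constant $\omega$.

Apart from the axis criterion our results are local, and we have not studied the singularities or the maximal extensions of the two Painlev\'e families. The construction of an isotropy from the reflection uses neither the field equations nor the dimension. It should therefore be a useful starting point for the same problem in Einstein--Maxwell theory and in higher dimensions.

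\end{document}
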